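\documentclass[11pt]{amsart}
\usepackage[margin=37.5mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[Shadowing and distributional chaos]{An elementary proof of a theorem on shadowing and distributional chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B65; 37B40}
\keywords{shadowing; chain transitive; distributional chaos; distal tuple}

\begin{abstract}
We give a short, self-contained proof of Kawaguchi's theorem on the abundance of distributionally scrambled tuples for chain transitive maps with a type of shadowing. A pigeonhole argument and a gluing lemma replace the entropy tuples, the symbolic factor and the odometer of the original proof.
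\end{abstract}

\maketitle

\section{Introduction}

Li, Li and Tu \cite{LLT} showed that a Devaney chaotic map with shadowing is distributionally chaotic. Kawaguchi \cite[Theorem 1.1]{K2} extended this to a class of chain transitive maps which need not have periodic points, and located the scrambled tuples. In this paper we prove his theorem, in its full form, directly from the definitions. Positive entropy is used only to provide large separated sets.

In what follows, $(X,d)$ is a compact metric space and $f\colon X\to X$ is continuous. We give $X^n$ the maximum metric and write $f_n=f\times\dots\times f\colon X^n\to X^n$. We begin with scrambled tuples.

\begin{defi}
Let $n\ge2$. For $U\subset X^n$, put
\[
V(U)=\Big\{x\in X^n\colon\limsup_{N\to\infty}\frac1N|\{0\le k<N\colon f_n^k(x)\in U\}|=1\Big\}.
\]
For $r>0$, consider the open sets
\[
A_r=\{x\in X^n\colon\max_{i<j}d(x_i,x_j)<r\},\qquad
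S_r=\{x\in X^n\colon\min_{i<j}d(x_i,x_j)>r\}.
\]
The set of {\em distributionally $n$-$r$-scrambled} tuples is
\[
{\rm DC1}_n^r(X,f)=V(S_r)\cap\bigcap_{l\ge1}V(A_{1/l}).
\]
\end{defi}

Next come chains and the relation of Shimomura \cite{S} and Richeson and Wiseman \cite{RW}.

\begin{defi}
Let $\delta>0$. A sequence $(x_k)_{k\ge0}$ with $d(f(x_k),x_{k+1})\le\delta$ for all $k$ is a {\em $\delta$-pseudo orbit}. A finite sequence $(x_k)_{k=0}^l$, $l\ge1$, with the same property is a {\em $\delta$-chain} of {\em length} $l$ from $x_0$ to $x_l$, and is a {\em $\delta$-cycle} if $x_l=x_0$. A point $z$ {\em $\epsilon$-shadows} a finite or infinite sequence $(x_k)$ if $d(f^k(z),x_k)\le\epsilon$ for all its indices $k$. The map $f$ is {\em chain transitive} if, for every $\delta>0$, there is a $\delta$-chain from any point to any point.
\end{defi}

Let $f$ be chain transitive, and write $m=m(\delta)$ for the greatest common divisor of the lengths of all $\delta$-cycles. We write $x\sim_\delta y$ if some $\delta$-chain from $x$ to $y$ has length divisible by $m$, and $x\sim y$ if this holds for every $\delta>0$.

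\begin{rem}
We need three standard facts.
\begin{itemize}
\item[(P1)] There is a locally constant map $\theta=\theta_\delta\colon X\to\mathbb{Z}/m\mathbb{Z}$ such that $\theta(y)=\theta(x)+k$ whenever a $\delta$-chain of length $k$ leads from $x$ to $y$. In particular, $\theta\circ f=\theta+1$.
\item[(P2)] Given $x,y\in X$, such a chain exists for every sufficiently large $k$ with $\theta(y)=\theta(x)+k$.
\item[(P3)] $x\sim_\delta y$ holds exactly when $\theta(x)=\theta(y)$, and $\sim_\delta$ shrinks as $\delta$ decreases.
\end{itemize}
For completeness, here is the proof. Fix $o\in X$ and let $\theta(x)$ be the length modulo $m$ of a $\delta$-chain from $o$ to $x$. This is well defined, since a single chain from $x$ to $o$ completes all such chains to cycles. The endpoint of a $\delta/2$-chain can be moved by up to $\delta/2$, so $\theta$ is locally constant, and concatenation gives the rest of (P1). Any $\delta$-cycle can be inserted into a suitable $\delta$-cycle at $o$, so the lengths of the $\delta$-cycles at $o$ also have greatest common divisor $m$. Being closed under addition, they include all large multiples of $m$, and (P2) follows by passing through $o$. Finally, (P3) follows from (P1) and (P2), and from the fact that for $\delta'<\delta$ every $\delta'$-chain is a $\delta$-chain, whence $m(\delta)$ divides $m(\delta')$.
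\end{rem}

Thus $\sim_\delta$ is an equivalence relation with finitely many classes, all clopen, which we call {\em $\delta$-classes}. The relation $\sim$ is a closed equivalence relation, and $x\sim y$ implies $f(x)\sim f(y)$. Let $\D$ be the set of its classes, and let $\D(x)$ be the class of $x$.

\begin{defi}
A {\em $(\D,\delta)$-pseudo orbit} is a $\delta$-pseudo orbit $(x_k)_{k\ge0}$ with $f(x_k)\sim x_{k+1}$ for all $k$. The map $f$ has the {\em shadowing property along $\D$} if to each $\epsilon>0$ there corresponds $\delta>0$ such that each $(\D,\delta)$-pseudo orbit $(x_k)_{k\ge0}$ is $\epsilon$-shadowed by a point of $\D(x_0)$.
\end{defi}

We can now state Kawaguchi's theorem.

\begin{thm}
Assume that
\begin{itemize}
\item[(1)] $f$ is chain transitive,
\item[(2)] $f$ has the shadowing property along $\D$,
\item[(3)] $x\mapsto\D(x)$ is continuous for the Hausdorff metric,
\item[(4)] the topological entropy $h_{top}(f)$ is positive.
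\end{itemize}
Then for each $n\ge2$ there is $\delta_n>0$ such that $D^n\cap{\rm DC1}_n^{\delta_n}(X,f)$ contains a dense $G_\delta$-subset of $D^n$ for all $D\in\D$.
\end{thm}

\begin{rem}
The main difficulty is to find $n$ equivalent points whose orbits stay a fixed distance apart, that is, a {\em distal} tuple in a class. In \cite[Lemma 2.4]{K2} this rests on five outside results:
\begin{itemize}
\item the existence of entropy pairs,
\item the fact that entropy pairs lie in $\sim$ \cite{K1},
\item a factor map from a subsystem of a power of $f$ onto the full shift,
\item uniform positive entropy of all orders for the full shift,
\item the lifting of entropy tuples through factor maps.
\end{itemize}
The tuple is then carried to the other classes in \cite[Lemma 2.5]{K2} by the theorem of \cite{RW} that $X/{\sim}$ is a periodic orbit or an odometer.

We use none of these results. Among many separated points, $n$ lie in the same $\delta$-class. We close their orbit segments into cycles and shadow these cycles inside one class. Periodicity then forces the shadowing points to be distal (Lemma 2.2). This tuple does not have to be carried anywhere, since it can be followed from every class.
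\end{rem}

Assumptions (2) and (3) serve only to verify the following gluing property.

\begin{defi}
A class $D\in\D$ has {\em property (G)} if for each $\epsilon>0$ there is $\delta>0$ for which the following holds. Given finitely many points $x_1,\dots,x_n\in D$ and $\delta$-pseudo orbits $\xi_1,\dots,\xi_n$ starting in a common $\delta$-class (which need not contain $D$), there are $z_1,\dots,z_n\in D$ and $T\ge0$ such that, for every $i$,
\[
d(z_i,x_i)\le\epsilon\quad\text{and}\quad f^T(z_i)\text{ $\epsilon$-shadows }\xi_i.
\]
\end{defi}

\begin{rem}
Several ingredients are borrowed. The passage from distal and nearly asymptotic tuples to scrambled ones by Baire's theorem is due to \cite{LLT}. It is used in \cite{K2}, and again in \cite[Theorem 1.1]{K5} and \cite[Lemma 1.1]{K6}, where distality appears as a hypothesis. Our Lemma 2.1 condenses the arguments of \cite[Lemmas 2.1, 2.2 and 2.6]{K2}; compare also \cite[Theorem 1.2]{K4}. Shadowing periodic pseudo orbits and closing up separated orbit segments are familiar devices for producing minimal points and subsystems of positive entropy (see, e.g., \cite{LO,Moo}). The simplification lies in using them within one class, as described in Remark 1.2.
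\end{rem}

We end with a by-product, which plays no part in the proof of Theorem 1.1. Recall that $f$ has the ordinary {\em shadowing property} if for each $\epsilon>0$ there is $\delta>0$ such that all $\delta$-pseudo orbits are $\epsilon$-shadowed by points of $X$.

\begin{prop}
If $f$ is chain transitive and has the shadowing property, then at least one $D\in\D$ has property (G).
\end{prop}

The proof of Theorem 1.1 applies to this class unchanged, and gives the following.

\begin{cor}
If $f$ is chain transitive, has the shadowing property and satisfies $h_{top}(f)>0$, then there are $D\in\D$ and numbers $\delta_n>0$ such that $D^n\cap{\rm DC1}_n^{\delta_n}(X,f)$ contains a dense $G_\delta$-subset of $D^n$ for all $n\ge2$.
\end{cor}

\begin{rem}
Mycielski's theorem \cite{My} says that if $Y$ is a compact metric space without isolated points and $R_n\subset Y^n$ is residual for each $n\ge2$, then $Y$ contains a dense countable union of Cantor sets all of whose $n$-tuples of distinct points lie in $R_n$, for every $n\ge2$. It applies to the classes $D$ in Theorem 1.1 and Corollary 1.1: they have no isolated points, because a pair $(x,x)$ is never scrambled. In particular, transitivity, shadowing and positive entropy yield an uncountable distributionally scrambled set. This answers a question of \cite{LLT}, which was settled for zero-dimensional spaces in \cite{K3} (see also the discussion in \cite{K4}).
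\end{rem}

\section{Proof of the main results}

From now on $f$ is chain transitive. Theorem 1.1 takes three short lemmas, the first of which is the only place where (2) and (3) appear.

\begin{lem}
Under assumptions (2) and (3) of Theorem 1.1, every $D\in\D$ has property (G).
\end{lem}

\begin{proof}
Let $\epsilon>0$, and let $\gamma\in(0,\epsilon]$ correspond to $\epsilon/2$ in (2). Choose $\beta\in(0,\gamma/3]$ such that $d(a,b)<\beta$ implies $d(f(a),f(b))\le\gamma/3$. By (3), the set $\{(a,b)\in X^2\colon d(b,\D(a))\ge\beta\}$ is compact. It misses $\sim$, which is the decreasing intersection of the closed relations $\sim_\delta$. Hence there is $\delta\in(0,\gamma/3]$ such that
\[
a\sim_\delta b\quad\Longrightarrow\quad d(b,\D(a))<\beta.
\]

Let $x_i$ and $\xi_i$ be as in Definition 1.4. The map $\theta_\delta$ is constant on the points $x_i$, and also on the initial points of the $\xi_i$. So (P2) provides $\delta$-chains of one common length $T$ from each $x_i$ to the initial point of $\xi_i$.

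Fix $i$, and let $(w_k)_{k\ge0}$ be the $i$-th chain followed by $\xi_i$. By (P1) we have $f^k(x_i)\sim_\delta w_k$, so there is $v_k\sim f^k(x_i)$ with $d(v_k,w_k)<\beta$. Then $f(v_k)\sim f^{k+1}(x_i)\sim v_{k+1}$ and $d(f(v_k),v_{k+1})\le\gamma/3+\delta+\beta\le\gamma$. By (2), some $z_i\in\D(v_0)=D$ $\epsilon/2$-shadows $(v_k)$. It therefore $\epsilon$-shadows $(w_k)$, as required.
\end{proof}

The second lemma, which produces a distal tuple, is the key step.

\begin{lem}
Suppose that some $D\in\D$ has property (G) and that $h_{top}(f)>0$. Then for each $n\ge2$ there are $r>0$ and points $y_1\sim\dots\sim y_n$ such that $d(f^k(y_i),f^k(y_j))\ge r$ for all $k\ge0$ and $i\ne j$.
\end{lem}

\begin{proof}
By the definition of entropy through separated sets, there is $\epsilon>0$ for which $X$ has arbitrarily large finite subsets in which the orbits of any two distinct points are more than $3\epsilon$ apart at some time. Take $\delta$ for this $\epsilon$ from (G). As there are only finitely many $\delta$-classes, one of them contains $n$ points $u_1,\dots,u_n$ of such a subset. For $i\ne j$ choose $t_{ij}\ge0$ with
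\[
d(f^{t_{ij}}(u_i),f^{t_{ij}}(u_j))>3\epsilon,
\]
and let $L>\max t_{ij}$.

By chain transitivity, $(u_i,f(u_i),\dots,f^L(u_i))$ extends to a $\delta$-cycle. Repeating it gives a periodic $\delta$-pseudo orbit $\xi_i$ starting at $u_i$. Let $P$ be a common multiple of the lengths of these $n$ cycles. Property (G), with arbitrary $x_i\in D$, yields $z_i\in D$ and $T$ such that $y_i=f^T(z_i)$ $\epsilon$-shadows $\xi_i$. Then $y_1\sim\dots\sim y_n$, and for $i\ne j$ and $k\ge0$,
\[
d(f^k(y_i),f^k(y_j))>\epsilon\quad\text{whenever }k\equiv t_{ij}\pmod P.
\]
Choose $r>0$ such that $d(a,b)<r$ implies $d(f^s(a),f^s(b))\le\epsilon$ for $0\le s<P$. If the orbits of $y_i$ and $y_j$ ever came closer than $r$, they would stay within $\epsilon$ for $P$ consecutive times, which the last display forbids.
\end{proof}

The third lemma treats closeness and separation at once.

\begin{lem}
Let $D\in\D$ have property (G), and let $y_1\sim\dots\sim y_n$ be points of $X$. If an open set $U\subset X^n$ contains the closure of the $f_n$-orbit of $y=(y_1,\dots,y_n)$, then $D^n\cap V(U)$ is a dense $G_\delta$-subset of $D^n$.
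\end{lem}

\begin{proof}
Since $U$ is open, the functions $\phi_N=\frac1N\sum_{k=0}^{N-1}1_U\circ f_n^k$ are lower semicontinuous. So $V(U)=\bigcap_{q\ge1}\bigcup_{N\ge q}\{\phi_N>1-1/q\}$ is a $G_\delta$-set.

Let $x\in D^n$, and let $\epsilon>0$ be so small that $U$ contains the closed $\epsilon$-neighborhood of the orbit of $y$. Apply (G) with $\xi_i$ the true orbit of $y_i$. We obtain $z\in D^n$ within $\epsilon$ of $x$ such that $f_n^k(z)\in U$ for all $k\ge T$. Thus $z\in V(U)$, which proves density.
\end{proof}

\begin{proof}[Proof of Theorem 1.1]
By Lemma 2.1, every class has property (G). Given $n\ge2$, fix $r$ and $y_1,\dots,y_n$ as in Lemma 2.2, and put $\delta_n=r/2$. The orbit closure of $(y_1,\dots,y_n)$ lies in $S_{\delta_n}$, and that of $(y_1,\dots,y_1)$ lies in every $A_{1/l}$. By Lemma 2.3 and Baire's theorem, for every $D\in\D$,
\[
D^n\cap{\rm DC1}_n^{\delta_n}(X,f)=D^n\cap V(S_{\delta_n})\cap\bigcap_{l\ge1}V(A_{1/l})
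\]
is a dense $G_\delta$-subset of $D^n$.
\end{proof}

It remains to establish the by-product. The class is chosen as in Fort's theorem on continuity points of semicontinuous set-valued maps \cite{F}.

\begin{proof}[Proof of Proposition 1.1]
Let $F_1,F_2,\dots$ list the closed balls of positive rational radius with centers in a countable dense set. We choose numbers $\rho_j\downarrow0$ and $\rho_j$-classes $C_j$, with $X=C_0\supset C_1\supset\cdots$, such that for each $j\ge1$ either $C_j\cap F_j=\emptyset$, or every member of $\D$ contained in $C_j$ meets $F_j$. To do so, pick $E\in\D$ inside $C_{j-1}$, disjoint from $F_j$ if possible, and let $C_j$ be the $\rho_j$-class containing $E$. By compactness, every small enough $\rho_j$ works. Then $D=\bigcap_jC_j$ belongs to $\D$.

Let $\epsilon>0$. Cover $D$ by finitely many balls $F_j$ which meet $D$ and have diameter at most $\epsilon/2$, and let $J$ be the largest index used. The second alternative holds for these balls, so every member of $\D$ contained in $C_J$ comes within $\epsilon/2$ of each point of $D$. Take $\eta\in(0,\epsilon/2]$ such that $C_J$ contains the closed $\eta$-neighborhood of $D$, and let $\delta$ correspond to $\eta$ in the shadowing property.

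We claim that there is a $\delta$-class $C$ such that every $\delta$-pseudo orbit starting in $C$ is $\eta$-shadowed by a point of $D$. Suppose not, and put $m=m(\delta)$. For each $s\in\mathbb{Z}/m\mathbb{Z}$, some $\delta$-pseudo orbit starting in $\theta_\delta^{-1}(s)$ is $\eta$-shadowed by no point of $D$. By compactness there is $l\ge1$ such that, for every $s$, the initial chain $\alpha_s$ of length $l$ of this pseudo orbit is $\eta$-shadowed by no point of $C_l$. Let $M=m\cdot m(\rho_l)$. Using (P2), join these chains into one $\delta$-pseudo orbit in which, for each $0\le s<M$, a copy of $\alpha_{s\bmod m}$ begins at a time $t_s\equiv s\pmod M$. Let $z\in X$ $\eta$-shadow it. By (P1) for $\rho_l$, there is $0\le s<M$ such that $f^t(z)\in C_l$ for all $t\equiv s\pmod M$. Then $f^{t_s}(z)$ lies in $C_l$ and $\eta$-shadows $\alpha_{s\bmod m}$. This contradiction proves the claim.

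Applied to true orbits, the claim gives $C\subset C_J$. Now let $x_i$ and $\xi_i$ be as in Definition 1.4. Since $C$ contains a member of $\D$, there are $x_i'\in C$ with $d(x_i,x_i')\le\epsilon/2$. By (P2), there are $\delta$-chains of a common length $T$ from each $x_i'$ to the initial point of $\xi_i$. The $i$-th chain followed by $\xi_i$ is $\eta$-shadowed by some $z_i\in D$, and these points satisfy (G).
\end{proof}

\end{document}
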